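\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Non-classicality from non-commuting conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a classical system cannot exchange momentum or angular momentum with a quantum system if the statistics of the total angular momentum about every axis are conserved. The argument uses no equation of motion, so it covers non-unitary, stochastic, nonlinear and non-local models alike. For linear dynamics mediated locally by a classical field, we find all the models that obey a given set of exact conservation laws. They can transfer only Abelian charges, and the field can never record where a mass is. We then allow conservation on average, and prove that every failure to preserve the quantum commutators costs a definite amount of noise. In particular, if a classical mediator transmits an impulse $I$ between two masses, the variances of their total transverse momentum and angular momentum grow by amounts whose product is at least $\hbar^2I^2$. This bound is optimal. It holds at finite times, with no Markovian, Gaussian or small-displacement approximation, whereas quantum Newtonian gravity gives no growth at all.
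\end{abstract}

\maketitle

Classical and quantum physics have the same conservation laws, but they disagree about the nature of what is conserved. The components of a quantum angular momentum do not commute, and each takes discrete values. Those of a classical angular momentum are three ordinary numbers. One may therefore ask whether such a quantity can pass between systems of the two kinds with its total intact. Throughout, a system is called classical if its observables are c-numbers, which have definite, possibly random, values in every run of an experiment.

The question matters for hybrid models, in which quantum matter is coupled to a classical field such as gravity. Reversible hybrid dynamics faces well-known obstructions \cite{CS,PT,GGS}, and so does non-signalling dynamics with deterministic classical trajectories \cite{Cam}. Marletto and Vedral \cite{MV} have recently excluded a classical partner for two oscillator couplings, by requiring that a unitary, Hamiltonian evolution preserve the canonical algebra. They leave the removal of unitarity as an open problem. It is a real restriction, because consistent irreversible hybrid models exist \cite{BJ,Opp,OSSW}. Against these, Ref.~\cite{MV} objects that they could conserve an additive quantity only on average. Two earlier results bear on this objection. Feng, Marletto and Vedral \cite{FMV} proved that a conserved quantity cannot be exchanged, but for a class of dynamics in which the quantum sector never controls the classical one. Hotta, Murk and Terno \cite{HMT} gave one rotationally invariant model that fails to conserve angular momentum. There are also lower bounds on the noise of non-entangling gravity \cite{KT,Ang}. The most general of these, due to Fabiano, Fujita, Matsumura and Carney \cite{FFMC}, assumes a time-local, Galilean-invariant master equation. Finite-time tests of another kind limit how well a classical mediator can imitate a prescribed quantum evolution \cite{LPP,FV}.

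Here we remove unitarity and obtain three results. The first is a no-go theorem that makes no assumption about the form of the dynamics. The second describes all the linear, locally mediated models with exact conservation laws. The third turns the commutator argument of Ref.~\cite{MV} into an optimal inequality for models that get only the mean values right. We apply each to gravity after deriving it.

We first need a notion of exact conservation that survives the loss of unitarity. Let a connected Lie group $G$, with Lie algebra $\mathfrak g$, act on the quantum sector through a strongly continuous unitary representation $U$. All Hilbert spaces are separable. The quantum charges $Q(X)$, for $X\in\mathfrak g$, satisfy
\[
U(e^X)=e^{-iQ(X)/\hbar},\qquad [Q(X),Q(Y)]=i\hbar\,Q([X,Y])\;.
\]
The classical sector has a state $\zeta$ and charges $q_\zeta(X)$, linear in $X$. The total charges are additive, $O(X)=Q(X)+q_\zeta(X)$. A hybrid state consists of a probability distribution for $\zeta$, whose average we write as $\mathbb E$, and a density operator $\rho_\zeta$ for each $\zeta$. The distributions of the total charges are encoded in
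\begin{equation}
\langle e^{-iO(X)/\hbar}\rangle=\mathbb E\Big[e^{-iq_\zeta(X)/\hbar}\,\mathrm{Tr}\big(\rho_\zeta U(e^X)\big)\Big]\;. \label{char}
\end{equation}
Consider the runs that start from a given classical state $\zeta_0$, and let $\delta=q_\zeta-q_{\zeta_0}$ be the random charge that the classical sector has gained by the end. We say that conservation is \emph{exact} if each $O(X)$ has the same probability distribution at the end as at the start. For a unitary evolution, imposing this on all states is the same as requiring that the evolution commute with $O(X)$, which is the definition used in Ref.~\cite{MV}. Conservation holds \emph{on average} if the mean values agree.

A single exact law does not exclude a classical partner. Take an atom with levels $|0\rangle$ and $|1\rangle$, of energies $0$ and $E$, and a jump model of the kind studied in Ref.~\cite{BJ}, with Kraus operators
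\begin{equation}
K(0)=|0\rangle\langle 0|+\sqrt{1-\epsilon}\,|1\rangle\langle 1|\;,\qquad K(1)=\sqrt\epsilon\,|0\rangle\langle 1|\;,\qquad 0<\epsilon<1\;. \label{atom}
\end{equation}
Let the classical energy rise by $E$ when $K(1)$ acts. The classical sector responds to the atom and takes energy from it. Yet the energy balances in every branch, and its total has the same distribution before and after, for every initial state. The objection of Ref.~\cite{MV} to stochastic models therefore needs a further ingredient. We shall see that the ingredient is the non-commutativity of the conserved quantities.

Let us begin with rotations. Write $\mathbf J$ for the quantum angular momentum, $\mathbf L$ for the classical one, and $\Delta\mathbf L=\mathbf L-\mathbf L_0$ for the change in the latter. In every representation of $SU(2)$ a rotation by $4\pi$ is the identity, so $e^{-4\pi i\,\mathbf n\cdot\mathbf J/\hbar}=1$ for every unit vector $\mathbf n$. The quantum state thus drops out of Eq.~\eqref{char} when we evaluate the following modular variable \cite{APP}:
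\[
\big\langle e^{-4\pi i\,\mathbf n\cdot(\mathbf J+\mathbf L-\mathbf L_0)/\hbar}\big\rangle=\mathbb E\,e^{-4\pi i\,\mathbf n\cdot\Delta\mathbf L/\hbar}\;.
\]
Averaging over directions gives
\begin{equation}
\int\frac{d\mathbf n}{4\pi}\,\big\langle e^{-4\pi i\,\mathbf n\cdot(\mathbf J+\mathbf L-\mathbf L_0)/\hbar}\big\rangle=\mathbb E\,\frac{\sin(4\pi|\Delta\mathbf L|/\hbar)}{4\pi|\Delta\mathbf L|/\hbar}\;. \label{sinc}
\end{equation}
The left-hand side equals $1$ at the start, and it depends only on the distributions of the components of the total angular momentum. If these are conserved, it equals $1$ at the end. But $\sin u<u$ for $u>0$, so $\Delta\mathbf L=0$ with probability one.

The same reasoning applies about any point $\mathbf a$. There the classical angular momentum changes by $\Delta\mathbf L-\mathbf a\times\Delta\mathbf p$, where $\mathbf p$ is the classical momentum. Taking $\mathbf a$ along two different axes, we find $\Delta\mathbf p=0$. For the Poincar\'e group we may also use any inertial frame. The span of all the rotation generators obtained in this way is invariant under the adjoint action, so it is an ideal of $\mathfrak g$. It contains the boosts and the momenta, which are commutators of rotations with boosts and momenta. It then contains the energy, which is the commutator of a boost with a momentum. Hence finitely many rotation generators span $\mathfrak g$, and $\delta$ vanishes on each of them with probability one. Once $\delta=0$, the charges $O(X)$ and $Q(X)$ differ by a fixed number. We have proved the following.

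\medskip\noindent
\textbf{Result 1.} \emph{Let $G$ be the double cover of the rotation, Euclidean or Poincar\'e group. In any process that starts from a definite classical state and conserves the total charges exactly, all the classical charges keep their initial values with probability one, and every quantum charge keeps its initial distribution.}
\medskip

Only the initial and final states entered the proof. The evolution between them may be nonlinear, as in mean-field gravity, and it may be non-local or have memory. Unlike in Ref.~\cite{FMV}, arbitrary back-reaction is allowed. If a model does transfer angular momentum, Eq.~\eqref{sinc} says by how much the conserved statistics change.

For the gravitational field in the linear regime about flat spacetime, this means that a classical field cannot deliver a net impulse or torque to quantum matter. Nor can it act as a go-between, if it meets the masses one at a time and conserves the charges in each encounter, since Result 1 applies to every step. In a scattering process all ten Poincar\'e charges are additive at the start and at the end, so a classical wave cannot deposit energy in a quantum detector either. Energy conservation in single transitions has been proposed as evidence for gravitons \cite{Tob}. By itself it leaves room for a c-number field whose energy jumps, as in Eq.~\eqref{atom}. The full set of conservation laws removes that possibility.

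We next ask which exchanges remain possible for a general group, and what the classical field can learn. For this we take the dynamics to be linear and completely positive. Let the quantum sector consist of $N$ bodies, with $U=U_1\otimes\dots\otimes U_N$ and $Q=\sum_jQ_j$. For a given $\zeta_0$, the process has branches $\omega$, each with a final classical state $\zeta(\omega)$ and a non-zero bounded Kraus operator, depending measurably on $\omega$:
\begin{equation}
K(\omega)=K_1(\omega)\otimes\dots\otimes K_N(\omega)\;,\qquad \int d\omega\,K(\omega)^\dagger K(\omega)=1\;. \label{kraus}
\end{equation}
The measure $d\omega$ may be discrete or continuous. We call such a process \emph{locally mediated}. Any sequence of operations, each involving the classical sector and one body, has this form, with $\omega$ recording the whole history. No master equation is assumed. For $N=1$ all the matter counts as one body and Eq.~\eqref{kraus} is the usual Kraus form, with no locality restriction. It is convenient to collect the branches into an isometry $V$, which maps a vector $\psi$ to the square-integrable function $(V\psi)(\omega)=K(\omega)\psi$.

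We shall repeatedly use one elementary fact. If a sesquilinear form obeys $b(\psi,\psi)=0$ for all product vectors $\psi$, then it vanishes on their linear span. This follows by applying the polarisation identity to one tensor factor at a time.

Suppose that conservation is exact for all product states. Let $W_X$ be the unitary that acts in the branch $\omega$ as $e^{-i\delta(X)/\hbar}U(e^X)$. By Eq.~\eqref{char} and polarisation, $V^\dagger W_XV=U(e^X)$. Therefore
\[
\|W_XV\psi-VU(e^X)\psi\|^2=2\|\psi\|^2-2\,\mathrm{Re}\,\langle U(e^X)\psi,V^\dagger W_XV\psi\rangle=0\;.
\]
This step is the standard multiplicative-domain argument \cite{Choi}. Apply it to countable dense sets of $\psi$ and $X$, and use continuity. Outside a single null set of branches, we obtain
\[
\bigotimes_jU_j(e^X)K_jU_j(e^X)^\dagger=e^{i\delta(X)/\hbar}\bigotimes_jK_j\qquad\text{for all }X\;.
\]
Two non-zero product operators are proportional only if their factors are. Since the elements $e^X$ generate $G$, we have $U_j(g)K_jU_j(g)^\dagger=\chi_j(g)K_j$ for all $g\in G$. The number $\chi_j(g)$ has unit modulus and is multiplicative in $g$. It is also continuous, as one sees from a non-zero matrix element of $K_j$. So $\chi_j$ is a character of $G$, and $\chi_j(e^X)=e^{-i\lambda_j(X)/\hbar}$ for a real linear function $\lambda_j$ that vanishes on commutators. Altogether,
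\begin{equation}
U_j(e^X)K_jU_j(e^X)^\dagger=e^{-i\lambda_j(X)/\hbar}K_j\;,\qquad \lambda_j([X,Y])=0\;,\qquad \delta+\sum_j\lambda_j=0\;. \label{ladder}
\end{equation}
The first relation says that $K_j$ raises the charge $Q_j(X)$ by $\lambda_j(X)$. Conversely, Eq.~\eqref{ladder} gives $W_XV=VU(e^X)$, and hence exact conservation for all states.

Two consequences follow at once. First, $K_j^\dagger K_j$ commutes with $U_j(g)$, so the probability density $\|K(\omega)\psi\|^2$ is unchanged when $\psi$ is replaced by $U_j(g)\psi$. Second, if commutators span $\mathfrak g$, then every $\lambda_j$ vanishes and $V^\dagger U_j(g)V=U_j(g)$. This is the case for the three groups of Result 1.

\medskip\noindent
\textbf{Result 2.} \emph{A locally mediated process conserves the total charges exactly, for all initial quantum states, if and only if Eq.~\eqref{ladder} holds in almost every branch. The distribution of the final classical state is then unaffected by applying an element of $G$ to any one body beforehand. If commutators span $\mathfrak g$, the charges of each body are exactly conserved on their own.}
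\medskip

The restriction on $\lambda_j$ is the only general one. For any character of $G$, the model \eqref{atom} transfers the corresponding charge if $|0\rangle$ is invariant and $|1\rangle$ transforms by that character. Thus a classical system can carry Abelian charges, and no others. For $N=1$, the statement about the final classical state is a form of the Wigner--Araki--Yanase theorem \cite{WAY,MML}. The usual way round that theorem is an apparatus with a large coherent spread of charge, which a classical sector cannot have.

Applied to gravity, Result 2 says that exact conservation of momentum alone makes a classical field insensitive to the position of its source. This excludes a field driven by the occupation of a localised matter mode, as in the second coupling of Ref.~\cite{MV}, whatever noise is added. If angular momentum is conserved too, the masses exert no force on each other. Here conservation is required only for the process as a whole, so the field cannot evade the conclusion by borrowing momentum and returning it later.

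A classical theory of gravity must therefore settle for conservation on average, and we now find the price. It is no harder to treat any law for the mean values of additive observables. In a locally mediated process, consider two such observables at the end and two at the start,
\[
A^a=\sum_jA^a_j+\alpha^a(\omega)\;,\qquad B^a=\sum_jB^a_j+\beta^a\;,\qquad a=1,2\;.
\]
Here $A_j^a$ and $B_j^a$ are symmetric operators on body $j$, and the real numbers $\alpha^a$ and $\beta^a$ are the classical contributions. Since the operators may be unbounded, we fix a dense subspace $\mathcal D_j$ in the domain of both $B_j^a$, and call a product state admissible if its factors lie in the $\mathcal D_j$. For admissible states we assume that $K_j(\omega)\psi_j$ lies in the domain of both $A_j^a$, and that each term of $A^a$ has a finite second moment at the end. The physical hypothesis is that
\begin{equation}
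\langle A^a\rangle_{\rm out}=\langle B^a\rangle_{\rm in}\qquad\text{for all admissible states.} \label{mean}
\end{equation}
Define the added noise and the commutator mismatch of body $j$ by
\[
S_{ab}=\Cov_{\rm out}(A^a,A^b)-\Cov_{\rm in}(B^a,B^b)\;,\qquad i\gamma_j=\langle[A^1_j,A^2_j]\rangle_{\rm out}-\langle[B^1_j,B^2_j]\rangle_{\rm in}\;.
\]
Covariances are symmetrised, and $\langle u,[A,A']u\rangle$ stands for $2i\,\mathrm{Im}\langle Au,A'u\rangle$.

Let $\psi$ be admissible. By polarisation and the density of the $\mathcal D_j$, Eq.~\eqref{mean} gives $V^\dagger A^aV\psi=B^a\psi$. The vectors
\[
R^a=A^aV\psi-VB^a\psi
\]
therefore have the inner products
\begin{equation}
\langle R^a,R^b\rangle=\langle A^aV\psi,A^bV\psi\rangle-\langle B^a\psi,B^b\psi\rangle\;. \label{gram}
\end{equation}
The real part of this expression is $S_{ab}$, because the means agree. The imaginary part of $\langle R^1,R^2\rangle$ is $\frac12\sum_j\gamma_j$, because c-numbers commute with everything and operators on different bodies commute with each other. A matrix of inner products is positive semidefinite, so
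\begin{equation}
\begin{pmatrix}
S_{11} & S_{12}+\frac i2\sum_js_j\gamma_j\\[2pt]
S_{12}-\frac i2\sum_js_j\gamma_j & S_{22}
\end{pmatrix}\ge0 \label{psd}
\end{equation}
when all the signs $s_j$ equal $+1$.

This does not yet constrain a force between two bodies, for which action and reaction will cancel in the sum. The product form \eqref{kraus} lets us reverse the signs independently. Choose any set of bodies, and a complex conjugation $C_j$ on the Hilbert space of each. For these bodies make the replacements
\[
\psi_j\to C_j\psi_j\;,\quad \mathcal D_j\to C_j\mathcal D_j\;,\quad K_j\to C_jK_jC_j\;,\quad A^a_j\to C_jA^a_jC_j\;,\quad B^a_j\to C_jB^a_jC_j\;.
\]
A product input gives a product vector $u=\bigotimes_ju_j$ in every branch. The norm of $u$, and the first and symmetrised second moments of the $A^a$ in it, are built from the $\alpha^a$ and the real numbers
\[
\|u_j\|^2\;,\qquad\langle u_j,A^a_ju_j\rangle\;,\qquad\mathrm{Re}\,\langle A^a_ju_j,A^b_ju_j\rangle\;.
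\]
The replacements leave these unchanged, and they reverse the sign of $\mathrm{Im}\,\langle A^1_ju_j,A^2_ju_j\rangle$ for the chosen bodies. The same holds for the $B^a$ in the initial state. The new map $V$ thus preserves the norm of every product vector, and extends to an isometry by polarisation. It obeys Eq.~\eqref{mean} and has the same $S$, but $\gamma_j$ has changed sign for the chosen bodies. Repeating the derivation for the new map proves Eq.~\eqref{psd} for every choice of signs.

Finally, since the means agree, $S$ is a difference of second moments. Both $S$ and the $\gamma_j$ are then affine in the initial state. So Eq.~\eqref{psd} extends to mixtures of admissible states with finite second moments, including mixtures over values of $\zeta_0$ for which Eq.~\eqref{mean} holds. We choose $s_j$ to be the sign of $\gamma_j$ and take the determinant.

\medskip\noindent
\textbf{Result 3.} \emph{For a locally mediated process obeying Eq.~\eqref{mean}, and any such separable initial state, $S$ is positive semidefinite and}
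\begin{equation}
S_{11}S_{22}-S_{12}^2\;\ge\;\frac14\Big(\sum_j|\gamma_j|\Big)^2\;. \label{main}
\end{equation}

The first half of this derivation follows the added-noise arguments for amplifiers and unbiased measurements \cite{Caves,AG}. The second half is a partial transposition \cite{Peres}, which Refs.~\cite{KT,Ang,FFMC} use for master equations.

The first example of Ref.~\cite{MV} is the noiseless case of Eq.~\eqref{main}. Let a quantum oscillator be coupled to a classical one by a beam splitter of angle $\theta$. Take the $A^a$ to be its position and momentum, and the $B^a$ to be the solutions of the linear equations of motion. Then $[B^1,B^2]=i\hbar\cos^2\theta$, so $\gamma=\hbar\sin^2\theta$. A unitary evolution with these solutions would have $S=0$, which is the contradiction found there. A non-unitary one needs $\det S\ge\frac14\hbar^2\sin^4\theta$.

For conservation on average we take $A^1=B^1=O(X)$ and $A^2=B^2=O(Y)$, with the above domain conditions imposed on all the generators. Then $S$ is the growth of the covariance matrix of the two total charges. The commutation relations, which hold as quadratic forms on the common domain of the generators, give $\gamma_j=\hbar\,\Delta\langle Q_j([X,Y])\rangle$. Hence
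\begin{equation}
\Delta\!\Var O(X)\;\Delta\!\Var O(Y)\;\ge\;\frac{\hbar^2}{4}\Big(\sum_j\big|\Delta\langle Q_j([X,Y])\rangle\big|\Big)^2\;. \label{incr}
\end{equation}
This is an uncertainty relation for increments. To move one charge through a classical sector, one must spoil the conservation of any two charges of which it is the commutator. Now let $P_x$ and $J_y$ denote components of the total momentum and angular momentum, and let $I_j$ be the mean impulse received by body $j$ along $z$. The commutator of the corresponding generators is a translation along $z$, so
\begin{equation}
\Delta\!\Var P_x\;\Delta\!\Var J_y\;\ge\;\frac{\hbar^2}{4}\Big(\sum_j|I_j|\Big)^2\;. \label{impulse}
\end{equation}

Consider two isolated masses, released at a separation $d$ along $z$. Newtonian forces are central and opposite. In any model that reproduces them on average, the mean momentum and angular momentum of the matter are therefore conserved, and we may apply Eq.~\eqref{impulse} to the matter alone, with $q_\zeta=0$. Since $I_1=-I_2=I$,
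\begin{equation}
\Delta\!\Var P_x\;\Delta\!\Var J_y\;\ge\;\hbar^2I^2\;. \label{grav}
\end{equation}
For a short fall $|I|\simeq G_Nm_1m_2t/d^2$, but the inequality itself involves no approximation. It holds for thermal states as well as pure ones, and it refers neither to the field nor to a model of the noise. The quantum Newtonian Hamiltonian commutes with $P_x$ and $J_y$, so it makes the left-hand side zero. If Newton's laws hold on average, an observed violation of Eq.~\eqref{grav} would rule out every locally mediated classical model.

Result 3 also bounds the noise along the line joining the masses. Here we assume that the mean motion obeys the linearised Newtonian equations, with force gradient $k=2G_Nm_1m_2/d^3$. Let $\mu$ be the reduced mass and $\Lambda^2=k/\mu$. Take $A^1=B^1=p_1+p_2$, and let $A^2$ be the relative momentum $p=(m_2p_1-m_1p_2)/(m_1+m_2)$, all along $z$. Solving for the means gives
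\[
B^2=p\cosh\Lambda t+\frac k\Lambda(z_1-z_2)\sinh\Lambda t+\text{const}\;,\qquad|\gamma_1|=|\gamma_2|=\frac{\hbar k}{\Lambda}\sinh\Lambda t\;.
\]
The change of variables to $(p_1,p_2)$ has determinant $-1$, and so preserves $\det S$. The excess momentum variances of the two masses therefore obey
\[
S_{p_1p_1}+S_{p_2p_2}\;\ge\;2\sqrt{\det S}\;\ge\;\frac{4\hbar G_Nm_1m_2}{d^3}\,\frac{\sinh\Lambda t}{\Lambda}\;.
\]
The initial slope is the threshold found by Fabiano \emph{et al.} \cite{FFMC}. For locally mediated models it thus extends to finite times, with neither time locality nor Galilean invariance. Their classicality condition is that no entanglement is generated, which is weaker than Eq.~\eqref{kraus}. For a general process between two given times that condition would not suffice. Swapping two bodies of the same kind creates no entanglement and conserves all total charges exactly, yet it transfers momentum.

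It remains to show that Eqs.~\eqref{impulse} and \eqref{grav} cannot be improved. We use one step of measurement and feedback, adapted from Kafri, Taylor and Milburn \cite{KTM}. The bodies are spinless particles with positions $\mathbf x_j$ and Schwartz wavefunctions. Each $X$ corresponds to a rigid velocity field $\mathbf v(\mathbf x)=\mathbf a+\mathbf b\times\mathbf x$, with $Q_j(X)=-i\hbar\,\mathbf v(\mathbf x_j)\cdot\nabla_j$. A branch is a list of position readings $\omega=(\boldsymbol\xi_1,\dots,\boldsymbol\xi_N)$, with errors $\boldsymbol\eta_j=\boldsymbol\xi_j-\mathbf x_j$, and
\[
K_j(\omega)=(2\pi\sigma_j^2)^{-3/4}\exp\Big(-\frac{|\boldsymbol\eta_j|^2}{4\sigma_j^2}+\frac i\hbar\phi_j(\mathbf x_j,\omega)\Big)\;.
\]
Differentiating, we find that the vector $R$ associated with $O(X)$ is $r_XK(\omega)\psi$, where
\[
r_X=\delta(X)+\sum_j\mathbf v(\mathbf x_j)\cdot\nabla_j\phi_j-i\hbar\sum_j\frac{\mathbf v(\mathbf x_j)\cdot\boldsymbol\eta_j}{2\sigma_j^2}\;.
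\]
Under the weight $|K(\omega)\psi|^2$, the $\boldsymbol\eta_j$ are centred Gaussians of variance $\sigma_j^2$ per component, independent of each other and of the positions. The mean of $O(X)$ changes by the average of $r_X$. When this vanishes for all states, Eq.~\eqref{gram} shows that $\Delta\!\Var O(X)$ is the average of $|r_X|^2$. The impulse on body $j$ is the average of $\nabla_j\phi_j$.

First let the classical sector take up the recoil. Given non-zero impulses $I_j$, put $\phi_j=I_jz_j$ and $\delta(X)=-\sum_jI_jv_z(\boldsymbol\xi_j)$. Then $\mathrm{Re}\,r_X=-\sum_jI_j(\mathbf b\times\boldsymbol\eta_j)_z$, so all six charges are conserved on average. This shows, incidentally, that the theorem of Ref.~\cite{FMV} does not extend to models with back-reaction. With $\sigma_j^2=\ell/|I_j|$,
\[
\Delta\!\Var P_x=\frac{\hbar^2}{4\ell}\sum_j|I_j|\;,\qquad\Delta\!\Var J_y=\ell\sum_j|I_j|+\frac{\hbar^2}{4\ell}\sum_j|I_j|\,\langle x_j^2+z_j^2\rangle\;.
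\]
As $\ell\to\infty$ the product tends to the right-hand side of Eq.~\eqref{impulse}, for every $N$ and every admissible state.

Next let the classical sector carry nothing. Put $N=2$, $\delta=0$, $\phi_1=-\frac\kappa2|\mathbf x_1-\boldsymbol\xi_2|^2$ and $\phi_2=-\frac\kappa2|\mathbf x_2-\boldsymbol\xi_1|^2$, with $\kappa>0$. A rigid velocity field obeys $(\mathbf v(\mathbf x_1)-\mathbf v(\mathbf x_2))\cdot(\mathbf x_1-\mathbf x_2)=0$, so
\[
\mathrm{Re}\,r_X=\kappa\big(\mathbf v(\mathbf x_1)\cdot\boldsymbol\eta_2+\mathbf v(\mathbf x_2)\cdot\boldsymbol\eta_1\big)\;.
\]
The charges are again conserved on average. With $\sigma_j^2=\hbar/2\kappa$ we get $\Delta\!\Var O(X)=\hbar\kappa\sum_j\langle|\mathbf v(\mathbf x_j)|^2\rangle$. For wavepackets centred at $z=\pm d/2$ on the $z$ axis, $|I|=\kappa d$ and $\Delta\!\Var P_x=2\hbar\kappa$. As the packets become narrow, $\Delta\!\Var J_y\to\hbar\kappa d^2/2$. The product tends to $\hbar^2I^2$, so Eq.~\eqref{grav} is optimal at any separation.

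Some classical models of gravity are not locally mediated, and can even entangle masses \cite{TN}. They need not obey Eq.~\eqref{grav}, but the case $N=1$ of Result 3 still constrains them if momentum is conserved on average. Take $A^1=B^1=P_x$, let $A^2=f(\zeta)$ be any bounded function of the final field, and put $B^2=V^\dagger fV$. Then $S_{22}\le\Var f$ and $|\gamma|=\hbar\,|d\langle f\rangle/ds|$, where $s$ is a rigid displacement of the initial matter along $x$. So
\[
\Delta\!\Var P_x\;\Var f\;\ge\;\frac{\hbar^2}{4}\Big(\frac{d\langle f\rangle}{ds}\Big)^2\;.
\]
This is an error--disturbance relation of a known type \cite{Ozawa}, akin to the trade-off between decoherence and diffusion \cite{OSSW}. It shows that even a non-local classical field must broaden the total momentum in order to follow its source.

To summarise, unitarity can be removed from the case against hybrid models, provided that one uses conserved quantities which do not commute. Result 1 assumes only that (i) the quantum sector carries a representation of the spacetime symmetry group, (ii) the classical charges have definite values in each run, and (iii) the total charges are additive and exactly conserved for each initial classical state. Results 2 and 3 use the linear form \eqref{kraus}, and Result 3 needs conservation only on average. We say nothing about theories whose classical observables are non-commuting operators \cite{RBU}, or about spacetimes without global charges. Nor do we claim that exact conservation has been tested to the accuracy required: a proponent of classical gravity may give it up. For a local mediator, Eq.~\eqref{grav} states the least that must then be given up, in terms of quantities that can be measured on the masses alone.

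\end{document}
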